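\documentclass[a4paper,12pt,reqno]{amsart}
\title{A short proof that a random triple of dice is intransitive a quarter of the time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\cD{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Label the faces of an $n$-sided die at random with numbers from $\{1,\dots,n\}$, subject to their having the usual total. One die \emph{beats} another if it is more likely to roll the higher number than the lower one. Polymath proved that two such dice rarely tie, and that if $A$ beats $B$ and $B$ beats $C$, then $A$ beats $C$ with probability $\frac12+o(1)$. We give a short, self-contained proof, which needs no local limit theorem for the winning margin. The same argument covers the multiset model of Conrey, Gabbard, Grant, Liu and Morrison, for which the result is due to Sah and Sawhney.
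\end{abstract}
\maketitle

\section{Introduction}

Efron's dice are a well-known reminder that one die can be better than a second, and the second better than a third, without the first being better than the third. Conrey, Gabbard, Grant, Liu and Morrison \cite{CGG} asked whether this is exceptional. Their experiments suggested that for large random dice with equal totals it happens half the time.

To state the results, write $[n]=\{1,\dots,n\}$. An $n$-\emph{sided die} is a sequence $A=(a_1,\dots,a_n)\in[n]^n$ with sum $n(n+1)/2$. The \emph{margin} of a die $B$ over a die $A$ is $\sum_{i,j}\sgn(b_j-a_i)$. If it is positive, then $B$ \emph{beats} $A$, written $B\succ A$, and if it is zero, then the dice \emph{tie}. In the \emph{balanced sequences model} a random die is drawn uniformly from all $n$-sided dice. In the \emph{multiset model} it is drawn uniformly from the non-decreasing ones.

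The two statements below were conjectured in \cite{CGG} for the multiset model. For the balanced sequences model they are the main theorems of Polymath \cite{Pol}, and for the multiset model they were later proved by Sah and Sawhney \cite{SS}.

\begin{theorem}\label{ties-thm}
In either model, two independent random $n$-sided dice tie with probability $o(1)$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{transitive-thm}
In either model, three independent random $n$-sided dice $A,B,C$ satisfy
\[\P[A\succ C\mid A\succ B\text{ and }B\succ C]=\tfrac12+o(1).\]
\end{theorem}

Our purpose is to give a much shorter proof, which runs as follows. It is enough to show that almost every die $A$ wins against about half of all dice and loses against about half. The margin of $B$ over $A$ is a weighted sum of the multiplicities of the faces of $B$, with weights $h_A$ determined by $A$. One application of dominated convergence shows that this sum is asymptotically normal whenever $\|h_A\|_\infty=o(\|h_A\|_2)$. That condition is easy to verify, because the first and second differences of $h_A$ can be read off from the multiplicities of the faces of $A$. The most advanced result we quote is L\'evy's continuity theorem.

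\subsection{Earlier work}
The proof in \cite{Pol} establishes a two-dimensional local central limit theorem with explicit errors. Most of the work goes into bounding a characteristic function that depends on $A$ at all frequencies, using the Berry--Esseen theorem, Poisson approximation and martingale concentration. Cornacchia and H\k{a}z{\l}a \cite{CH} extend that method to show that four dice with continuous faces do not form a uniformly random tournament in the limit. Sah and Sawhney \cite{SS} determine the limiting tournament on any fixed number of dice by a longer Fourier analysis. These papers contain information that our argument does not give. In particular, the proof in \cite{Pol} yields polynomial rates for the $o(1)$ terms above, and \cite{SS} gives an asymptotic formula for the probability of a tie.

Several of our ingredients are borrowed. From \cite{Pol} we take the reduction to Claim~\ref{main}, the expression of the margin as a linear statistic, the use of second differences to remove a linear term, and the practice of discarding events so rare that they stay rare after conditioning. Our way of carrying out the reduction is close to a calculation in \cite{CH}. From \cite{SS} we take the description of both models by conditioned independent multiplicities, and the projection away from the two constraints. Applying Fourier inversion only to the variables on which one conditions is a classical device, going back to Bartlett \cite{Bar} and developed by Holst \cite{Hol} and Janson \cite{Jan}. Lemma~\ref{fourier} is a two-constraint relative of Holst's theorem on weighted sums. What we add is the observation that this soft limit theorem suffices for dice, together with the elementary verification of its hypothesis in Lemmas~\ref{flat} and~\ref{common}.

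\section{A first reduction}\label{reduction}

Fix one of the two models. For a die $A$, let $p_+(A)$ be the probability that $A$ beats a random die, and let $p_-(A)$ be the probability that a random die beats $A$.

\begin{claim}\label{main}
If $A$ is a random $n$-sided die, then $p_+(A)$ and $p_-(A)$ both tend to $1/2$ in probability.
\end{claim}

Let us see why this implies both theorems. The probability of a tie is $1-\E p_+(A)-\E p_-(A)$, which tends to $0$. Also,
\[\P[A\succ B,\ B\succ C]=\E\,p_-(B)p_+(B)\to\tfrac14
\quad\text{and}\quad
\P[A\succ B,\ A\succ C]=\E\,p_+(A)^2\to\tfrac14.\]
Apart from ties between $B$ and $C$, the second event splits into the cases $B\succ C$ and $C\succ B$, which are equally likely by symmetry. Hence $\P[A\succ B,\ B\succ C,\ A\succ C]\to\frac18$, and dividing by the first limit gives Theorem~\ref{transitive-thm}.

\section{A function attached to a die and a second reduction}\label{function}

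Assume from now on that $n\geq2$. We regard functions on $[n]$ as vectors in $\R^n$, with the usual inner product and norms. Let $\one$ be the constant function $1$, and set
\[v(x)=x-\frac{n+1}2,\qquad s=\|v\|_2=\sqrt{\frac{n(n^2-1)}{12}}.\]
Then $v\perp\one$, $\|v\|_\infty\leq n/2$ and $n^{3/2}/4\leq s\leq n^{3/2}$.

For a die $A$, let $m_A(x)$ be the number of its faces that equal $x$. A function $m:[n]\to\{0,1,2,\dots\}$ arises in this way exactly when $\sum_xm(x)=n$ and $\sum_xxm(x)=\sum_xx$, that is, when
\begin{equation}\label{constraints}
\langle\one,m-\one\rangle=\langle v,m-\one\rangle=0.
\end{equation}

Now fix $A$ and define
\[F(x)=\sum_i\sgn(x-a_i),\qquad \lambda=\frac{\langle F,v\rangle}{s^2},\qquad h_A=F-\lambda v.\]
We have $\sum_xF(x)=\sum_i(n+1-2a_i)=0$, so $h_A$ is orthogonal to both $\one$ and $v$. Since $|F|\leq n$, the Cauchy--Schwarz inequality gives $|\lambda|\leq n^{3/2}/s\leq4$. Finally, every die $B$ satisfies $\langle v,m_B\rangle=0$, so
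\begin{equation}\label{margin}
\text{the margin of $B$ over $A$}=\langle F,m_B\rangle=\langle h_A,m_B\rangle.
\end{equation}
Claim~\ref{main} is therefore a statement about the sign of $\langle h_A,m_B\rangle$.

\subsection{Why one should expect the claim}
The values of $m_B$ are distributed like independent variables conditioned on \eqref{constraints}. If these variables were Gaussian, the conditioning would have no effect on $\langle h_A,m_B\rangle$, by orthogonality. So one expects a centred normal limit, provided that no single weight $h_A(x)$ matters much. Some proviso is needed, since the standard die $(1,2,\dots,n)$ has $h_A=0$ and ties with everything.

A normal limit has no atom at zero, so it deals with ties as well, and we never have to estimate the probability of a particular margin. This is the source of the simplification. It means that $h_A$ enters our Fourier integral only as a uniformly small perturbation, whose arithmetic structure is irrelevant.

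\section{Properties of the function \texorpdfstring{$h_A$}{hA}}

Call a die $A$ \emph{typical} if $m=m_A$ has the following two properties.
\begin{enumerate}
\item[(i)] $m(x)\leq n^{1/8}$ for every $x\in[n]$.
\item[(ii)] $m(x+2)\neq m(x)$ for at least $\sqrt n$ values of $x\in[n-2]$.
\end{enumerate}
The first will make $h_A$ vary slowly, and the second will stop it from being small.

\begin{lemma}\label{flat}
If $A$ is typical, then $h_A\neq0$ and $\|h_A\|_\infty\leq25n^{-1/24}\|h_A\|_2$.
\end{lemma}

\begin{proof}
Write $h=h_A$ and $m=m_A$. When $x$ increases to $x+1$, the term $\sgn(x-a_i)$ increases by $1$ if $a_i\in\{x,x+1\}$ and is otherwise unchanged. Therefore
\begin{align}
h(x+1)-h(x)&=m(x)+m(x+1)-\lambda,\label{first}\\
h(x+2)-2h(x+1)+h(x)&=m(x+2)-m(x).\label{second}
\end{align}
As a function of $x\in[n-2]$, the left side of \eqref{second} has $\ell_2$ norm at most $4\|h\|_2$. By (ii), the right side is a non-zero integer at least $\sqrt n$ times. Hence $\|h\|_2\geq n^{1/4}/4$.

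By \eqref{first} and (i), consecutive values of $h$ differ by at most $2n^{1/8}+4\leq6n^{1/8}$. Let $L=\lceil n^{1/12}\rceil$, and take $L$ consecutive points of $[n]$ that include a point where $|h|$ is largest. At one of these points $|h|\leq\|h\|_2/\sqrt L$, so
\[\|h\|_\infty\leq\frac{\|h\|_2}{\sqrt L}+6(L-1)n^{1/8}\leq n^{-1/24}\big(\|h\|_2+6n^{1/4}\big)\leq25n^{-1/24}\|h\|_2.\qedhere\]
\end{proof}

\section{A conditional central limit theorem}

In the balanced sequences model, let $Z$ be a Poisson variable with mean $1$. In the multiset model, let $Z$ be geometric, with $\P[Z=k]=2^{-k-1}$ for $k\geq0$. Let $m(1),\dots,m(n)$ be independent copies of $Z$, and let $\cD$ be the event that \eqref{constraints} holds.

\emph{Conditional on $\cD$, the function $m$ is distributed as $m_B$ for a random die $B$.} Indeed, in the Poisson case a given solution of \eqref{constraints} has probability $e^{-n}/\prod_xm(x)!$, which is proportional to the number of sequences with those multiplicities. In the geometric case every solution has probability $4^{-n}$.

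In both cases $Z$ has mean $1$ and variance $\sigma^2\in\{1,2\}$, and
\begin{equation}\label{Z}
\P[Z=k]\leq\tfrac12,\qquad\P[Z\geq k]\leq2^{1-k},\qquad\P[Z=0]\,\P[Z=1]\geq\tfrac18
\end{equation}
for all integers $k\geq0$. We use nothing else about $Z$. Let $\chi(y)=\E e^{iy(Z-1)}$. Then
\begin{equation}\label{chi}
\chi(y)=e^{-\sigma^2y^2/2+o(y^2)}\ \text{ as }y\to0,\qquad\text{and}\qquad|\chi(y)|\leq e^{-(1-\cos y)/8}\ \text{ for all }y.
\end{equation}
The first statement is Taylor's theorem. For the second, let $Z'$ be an independent copy of $Z$. Since $|Z-Z'|=1$ with probability at least $1/4$, we have $|\chi(y)|^2=\E\cos(y(Z-Z'))\leq1-(1-\cos y)/4$.

\begin{lemma}\label{fourier}
Fix $t\geq0$. For each large $n$, let $h:[n]\to\R$ be orthogonal to $\one$ and $v$, with $\|h\|_2=t$, and suppose that $\|h\|_\infty\to0$. Then, writing $I_\cD$ for the indicator of $\cD$,
\[2\pi\sigma^2s\sqrt n\ \E\big[e^{i\langle h,m\rangle}I_\cD\big]\longrightarrow e^{-\sigma^2t^2/2}.\]
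\end{lemma}

\begin{proof}
The number $\langle\one,m-\one\rangle$ is an integer, and when it vanishes $\langle v,m-\one\rangle$ is an integer too. Integrating first in $a$ and then in $b$, we find that
\[I_\cD=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi e^{i\langle a\one+bv,\,m-\one\rangle}\,da\,db.\]
Substitute $a=\alpha/\sqrt n$ and $b=\beta/s$, and put $u=h+\alpha\one/\sqrt n+\beta v/s$. Since $\langle h,m\rangle=\langle h,m-\one\rangle$ and the $m(x)$ are independent,
\begin{equation}\label{integral}
4\pi^2s\sqrt n\ \E\big[e^{i\langle h,m\rangle}I_\cD\big]=\iint_{|\alpha|\leq\pi\sqrt n,\ |\beta|\leq\pi s}\ \prod_{x=1}^n\chi(u(x))\,d\alpha\,d\beta.
\end{equation}
By orthogonality, $\|u\|_2^2=t^2+\alpha^2+\beta^2$. By \eqref{chi}, the integrand has modulus at most $\exp\big(-\frac18\sum_x(1-\cos u(x))\big)$. We split the domain in two.

Suppose first that $|\beta|>4s/n$, so that $2/n<|\beta/2s|\leq\pi/2$. Discarding $h$ changes each $e^{iu(x)}$ by at most $\|h\|_\infty$ and leaves a geometric series, so
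\[\sum_x\cos u(x)\leq n\|h\|_\infty+\Big|\sum_xe^{i\beta x/s}\Big|\leq n\|h\|_\infty+\frac1{\sin(2/n)}=\big(\tfrac12+o(1)\big)n.\]
For large $n$ the integrand is therefore at most $e^{-n/32}$ in modulus. The domain has area $O(n^2)$, so this part contributes $o(1)$.

Now suppose that $|\beta|\leq4s/n$. For large $n$ we have $\|u\|_\infty\leq\|h\|_\infty+\pi+2\leq6$. Since $6<2\pi$, there is an absolute constant $c>0$ such that $1-\cos y\geq cy^2$ on $[-6,6]$. So on this part the integrand is dominated by $e^{-c(\alpha^2+\beta^2)/8}$. Any fixed point $(\alpha,\beta)$ lies in this part for large $n$, and there $\|u\|_\infty\to0$, so by \eqref{chi} the integrand tends to $e^{-\sigma^2(t^2+\alpha^2+\beta^2)/2}$. By dominated convergence, \eqref{integral} tends to $(2\pi/\sigma^2)e^{-\sigma^2t^2/2}$.
\end{proof}

\begin{corollary}\label{clt}
The probability of $\cD$ is of order $n^{-2}$. Moreover, for each large $n$ let $h:[n]\to\R$ be non-zero and orthogonal to $\one$ and $v$, and suppose that $\|h\|_\infty/\|h\|_2\to0$. If $B$ is a random $n$-sided die, then $\langle h,m_B\rangle/\|h\|_2$ converges in distribution to $N(0,\sigma^2)$.
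\end{corollary}

\begin{proof}
Applied to the zero function, Lemma~\ref{fourier} says that $2\pi\sigma^2s\sqrt n\,\P[\cD]\to1$, which gives the first assertion. Next apply it to $th/\|h\|_2$ for a fixed real $t$, and divide one limit by the other. This shows that
\[\E e^{it\langle h,m_B\rangle/\|h\|_2}=\E\big[e^{it\langle h,m\rangle/\|h\|_2}\bigm|\cD\big]\to e^{-\sigma^2t^2/2}.\]
By L\'evy's continuity theorem, this pointwise convergence of characteristic functions implies convergence in distribution.
\end{proof}

\section{Proof of the main theorems}

It remains to check that typical dice deserve their name.

\begin{lemma}\label{common}
A random $n$-sided die is typical with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Since $\P[\cD]$ is of order $n^{-2}$, it suffices to show that the unconditioned function $m$ violates (i) or (ii) with probability $o(n^{-2})$. By \eqref{Z}, it violates (i) with probability at most $2n\cdot2^{-n^{1/8}}$.

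If it violates (ii), then there is a set $T\subset[n-2]$ of size $r=\lfloor\sqrt n\rfloor$ such that $m(x+2)=m(x)$ for all $x\in[n-2]\setminus T$. There are at most $n^r$ choices for $T$. Fix one, and reveal $m(1),m(2),\dots$ in order. By \eqref{Z}, each of the $n-2-r$ required equalities has conditional probability at most $1/2$. So (ii) fails with probability at most $n^r2^{-(n-2-r)}$. Both bounds are $o(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{main}]
For each large $n$, choose a typical die $A$ for which $|p_+(A)-\frac12|+|p_-(A)-\frac12|$ is as large as possible. By Lemma~\ref{flat}, the functions $h_A$ satisfy the hypotheses of Corollary~\ref{clt}. The limiting normal distribution is symmetric and has no atom at zero, so \eqref{margin} gives
\[p_+(A)=\P\big[\langle h_A,m_B\rangle<0\big]\to\tfrac12\qquad\text{and}\qquad p_-(A)=\P\big[\langle h_A,m_B\rangle>0\big]\to\tfrac12.\]
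By the choice of $A$, these limits hold uniformly over all typical dice. The claim now follows from Lemma~\ref{common}.
\end{proof}

By Section~\ref{reduction}, this proves Theorems~\ref{ties-thm} and~\ref{transitive-thm} in both models.

\end{document}
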